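\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{hypA}
\newenvironment{hypA}{\refstepcounter{hypA}\begin{itemize}
  \item[{\bf A\arabic{hypA}}]}{\end{itemize}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title{A necessary and sufficient condition for the geometric ergodicity of the Shrinkage-Thresholding Metropolis adjusted Langevin algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
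This paper determines the targets for which the Shrinkage-Thresholding Metropolis adjusted Langevin algorithm (STMALA), a trans-dimensional sampler for Bayesian variable selection, is geometrically ergodic. The target density $\pi$ is arbitrary. Geometric ergodicity holds if and only if $\pi$ is locally bounded and almost every distant point has, within a fixed distance, a set of fixed measure on which $\pi$ is at least twice as large. The chain then converges in $V$-norm for $V=\pi^{-\beta}$ and every $\beta\in(0,1)$, and the optimal rate is identified. The same condition characterizes the geometric ergodicity of the Gaussian random walk Metropolis algorithm and of truncated MALA, in any dimension. A version for block updates is proved, and the results are applied to logistic, Poisson and linear regression.
\end{abstract}

\section{Introduction}
We consider Bayesian variable selection in regression. The posterior distribution of the regression vector lives on a union of coordinate subspaces, one for each model, and a Markov chain Monte Carlo sampler has to move between spaces of different dimensions. Geometric ergodicity is the usual route to central limit theorems for such a sampler, so it matters for which posteriors it holds.

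In fixed dimension, the question has mostly been studied for the random walk Metropolis algorithm (RWM). On the real line, \cite{MT96} ties geometric ergodicity to exponential tails. In higher dimension two obstructions are known: the rejection probability must stay away from one \cite{RT96}, and the target must have an exponential moment \cite{JH00,JT03}. A further negative criterion is given in \cite{LZL26}. In the positive direction, Jarner and Hansen \cite{JH00} treat positive, smooth, \emph{super-exponential} densities. Within this class they characterize geometric ergodicity by a lower bound on the probability of proposing a point of higher density, and they derive this bound from a curvature condition. Their method was extended in \cite{Atc06} to the Metropolis adjusted Langevin algorithm (MALA) with truncated drift. Sufficient conditions for coordinatewise updates are given in \cite{RR98,FMRR03}.

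A more recent approach \cite{ALPW24} obtains an explicit spectral gap for RWM from two inputs, a uniform lower bound on the acceptance probability and an isoperimetric inequality for the target. It has been extended to non-smooth targets in \cite{LT26} and to steep potentials in \cite{Pow26}.

For trans-dimensional chains, Schreck, Fort, Le Corff and Moulines \cite{SFLM} introduced STMALA. They proved its $V$-geometric ergodicity for continuous, positive, super-exponential targets satisfying a cone condition. Qin \cite{Qin} later gave a general theorem deducing the geometric ergodicity of a trans-dimensional chain from that of its within-model moves. These conditions are sufficient but not necessary.

In this paper, we replace them by a necessary and sufficient condition. The results are the following.
\begin{itemize}
\item For an arbitrary target density $\pi$, STMALA is geometrically ergodic exactly when $\pi$ is locally bounded and, from distant points, the probability of proposing a point that \emph{doubles} $\pi$ is bounded below.
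\item A multi-step form of this condition is necessary for the block version of STMALA, and it is sufficient when $\pi$ is locally bounded away from zero. The simulations of \cite{SFLM} use this version, which their theorem does not cover.
\item Geometric ergodicity always implies convergence in $V$-norm with $V=\pi^{-\beta}$, for every $\beta\in(0,1)$. The optimal rate is the spectral radius of the centered kernel on $L^{1/\beta}(\pi)$.
\end{itemize}
All three statements also hold for Gaussian RWM and truncated MALA, where they are new as well, to our knowledge.

The closest earlier result is the characterization of \cite{JH00}. Requiring the density to double, and not merely to increase, is what allows all assumptions on its tails and regularity to be dropped. The proof is different, because it does not go through a one-step drift inequality. We send mass along paths on which $\pi$ keeps doubling, in the spirit of canonical paths \cite{DS91}, and this exponential gain beats the polynomial growth of volume in $\R^p$. A local minorization then gives a spectral gap, as in the Lyapunov approach to Poincar\'e inequalities \cite{BBCG08}. For the converse we transfer $L^2$ bounds to pointwise bounds. This step adapts the classical principle that the spectrum of an operator with off-diagonal decay does not depend on the $L^s$ space \cite{Jaf90,Stu93}; see \cite{HL15} for a comparison of $\ell^2$ and $V$-norm rates for banded chains.

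Section~\ref{sec:algo} recalls the algorithm and Section~\ref{sec:erg} states the results. Examples are treated in Section~\ref{sec:ex}, and Section~\ref{sec:proofs} contains the proofs.

\section{The Shrinkage-Thresholding MALA algorithm}\label{sec:algo}
Write $[p]=\{1,\dots,p\}$. For $m\in\{0,1\}^p$, let $I_m=\{i:m_i=1\}$, let $S_m$ be the set of vectors of $\R^p$ whose support is exactly $I_m$, and let $E_m$ be the linear span of $S_m$. Set
\[
\nu_1=\delta_0+\Leb,\qquad \nu=\nu_1^{\otimes p}.
\]
On $S_m$, the measure $\nu$ is the Lebesgue measure of $E_m$. The target is a probability measure $\pi(\rmd x)=\pi(x)\nu(\rmd x)$, where $\pi:\R^p\to[0,\infty)$ is any Borel density. The state space is $\X=\{\pi>0\}$. Unless another measure is named, ``a.e.'' refers to $\pi$.

Fix $\sigma,\gamma>0$, a block size $\eta\in[p]$, and one of the two thresholding functions
\[
\Psi(u)=u\,(1-\gamma/|u|)_+\qquad\text{or}\qquad\Psi(u)=u\,(1-\gamma^2/u^2)_+ .
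\]
Fix also a bounded Borel function $h:\R^p\to\R^p$. In \cite{SFLM}, $h$ is a truncated gradient. Let $\calB$ be the family of subsets of $[p]$ of size $\eta$. From the state $x$, the algorithm draws $b$ uniformly in $\calB$ and $\xi\sim\mathcal N_p(0,I)$, and proposes
\[
Z_i=\Psi\big(x_i+\sigma^2h_i(x)/2+\sigma\xi_i\big)\quad(i\in b),\qquad Z_i=x_i\quad(i\notin b).
\]
The case $\eta=p$ is STMALA, and the case $\eta<p$ is its block version. For $J\subset[p]$, define
\[
\nu_x^J(\rmd y)=\prod_{i\in J}\nu_1(\rmd y_i)\prod_{i\notin J}\delta_{x_i}(\rmd y_i).
\]
Given $b$, the proposal has a density $q_b(x,\cdot)$ with respect to $\nu_x^b$, recalled in Section~\ref{sec:pf-lemma}. It is accepted with the Hastings-Metropolis probability. The transition kernel is therefore
\[
P(x,\rmd y)=r(x)\delta_x(\rmd y)+\sum_{b\in\calB}\kappa_b(x,y)\,\nu_x^b(\rmd y),\qquad
\kappa_b(x,y)=\frac1{|\calB|}\Big(q_b(x,y)\wedge\frac{\pi(y)q_b(y,x)}{\pi(x)}\Big),
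\]
where $r(x)$ is the rejection probability. It is reversible with respect to $\pi$.

We also allow the \emph{fixed-dimensional case}: $\gamma=0$, $\Psi(u)=u$, $\nu_1=\Leb$, and a single model with $S_m=E_m=\R^p$. The algorithm is then truncated MALA, and it is Gaussian RWM when $h=0$. Every statement below includes this case.

\begin{lemma}\label{lem:bounds}
There are constants $c_0\ge1$ and $c_R>0$, for $R>0$, such that for all $b\in\calB$, all $x\in\X$ and all $y$ agreeing with $x$ outside $b$,
\begin{equation}\label{eq:bounds}
c_R\Big(1\wedge\frac{\pi(y)}{\pi(x)}\Big)\one_{\{\|x-y\|\le R\}}\le\kappa_b(x,y)\le c_0\Big(1\wedge\frac{\pi(y)}{\pi(x)}\Big)e^{-\|x-y\|}.
\end{equation}
\end{lemma}
\begin{proof}
See Section~\ref{sec:pf-lemma}.
\end{proof}

\section{$V$-geometric ergodicity of STMALA}\label{sec:erg}
The kernel $P$ is \emph{geometrically ergodic} if there are $\lambda\in(0,1)$ and a finite function $M$ such that
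\begin{equation}\label{eq:TV}
\|P^n(x,\cdot)-\pi\|_{\rm TV}\le M(x)\lambda^n\qquad\text{for a.e. $x$ and all $n\ge0$.}
\end{equation}
For a signed measure $\mu$, let $\|\mu\|_V=\int V\rmd|\mu|$ and $\|\mu\|_{\rm TV}=\int\rmd|\mu|$. For $\beta\in(0,1)$ and $V=\pi^{-\beta}$, we also consider the bound
\begin{equation}\label{eq:V}
\|P^n(x,\cdot)-\pi\|_V\le C\,V(x)\,\lambda^n\qquad\text{for a.e. $x$ and all $n\ge0$.}
\end{equation}
The two conditions on the target are the following.
\begin{hypA}\label{A:bdd}
$\pi$ is essentially bounded on every bounded set.
\end{hypA}
\begin{hypA}\label{A:double}
There is $K\ge1$ such that, for a.e.\ $x$ with $\|x\|\ge K$,
\[
\nu\big\{y:\ \|y-x\|\le K,\ \pi(y)\ge2\pi(x)\big\}\ge1/K .
\]
\end{hypA}

\begin{theorem}\label{th:main}
Let $\eta=p$. For any target density $\pi$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $P$ is geometrically ergodic.
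\item A\ref{A:bdd} and A\ref{A:double} hold.
\item For every $\beta\in(0,1)$, \eqref{eq:V} holds for some $C<\infty$ and $\lambda\in(0,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
This follows from Theorem~\ref{th:block} below, since Lemma~\ref{lem:equiv} shows that A\ref{A:double} and A\ref{A:path} are equivalent when $\eta=p$.
\end{proof}

In particular, geometric ergodicity does not depend on $\sigma$, $\gamma>0$, $h$ or the choice of $\Psi$.

The assumptions of \cite{SFLM} imply A\ref{A:double}. Indeed, let $n(x)=x/\|x\|$. For large $x\in S_m$, their cone condition provides a subset of $S_m$ of fixed measure, at bounded distance from $x$, on which $\pi\ge\pi(x-u\,n(x))$ for a fixed $u>0$. Their super-exponential condition gives $\pi(x-u\,n(x))\ge2\pi(x)$. Condition A\ref{A:bdd} is used implicitly there, through the normalization $V\ge1$.

A block update may need several moves to double the density. Call a move from $y$ to $z$ \emph{$K$-admissible} if $\|z-y\|\le K$ and $\pi(z)\ge\pi(y)/K$.
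\begin{hypA}\label{A:path}
There is $K\ge1$ such that, for a.e.\ $x^0$ with $\|x^0\|\ge K$, one can find $k\le K$ and $b_1,\dots,b_k\in\calB$ with the following property. The paths $(x^1,\dots,x^k)$ for which every move $x^{j-1}\to x^j$ is $K$-admissible and $\pi(x^k)\ge2\pi(x^0)$ have measure at least $1/K$ under $\nu_{x^0}^{b_1}(\rmd x^1)\cdots\nu_{x^{k-1}}^{b_k}(\rmd x^k)$.
\end{hypA}

\begin{theorem}\label{th:block}
Let $\eta\in[p]$. Statements (i) and (iii) of Theorem~\ref{th:main} are equivalent. They imply A\ref{A:bdd}, A\ref{A:path}, and the bound $\pi(x)\le c\,e^{-\alpha\|x\|}$ a.e., for some $c,\alpha>0$. Conversely, they follow from A\ref{A:bdd} and A\ref{A:path} if $\eta=p$, or if $\pi$ is bounded away from zero on bounded sets.
\end{theorem}
\begin{proof}
The equivalence of (i) and (iii) is proved with Theorem~\ref{th:rate}, in Section~\ref{sec:pf-rate}. The necessary conditions follow from Proposition~\ref{prop:nec} and Lemma~\ref{lem:equiv}. The converse follows from Lemma~\ref{lem:equiv}, Proposition~\ref{prop:gap} and Theorem~\ref{th:rate}.
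\end{proof}

For $\eta<p$, the converse needs some condition of this kind: single-coordinate updates are reducible for the uniform law on $[1,2]^2\cup[3,4]^2$.

We turn to the rate. Let $\Pi f=\pi(f)$, and let
\[
\lambda_\beta=\lim_{n\to\infty}\|P^n-\Pi\|_{L^{1/\beta}(\pi)}^{1/n}
\]
be the spectral radius of $P-\Pi$ on $L^{1/\beta}(\pi)$. By reversibility, $\lambda_{1/2}=\|P-\Pi\|_{L^2(\pi)}$. It is known that geometric ergodicity is equivalent to $\lambda_{1/2}<1$ \cite{RR97,RT01}. The point of the next theorem is that the spectral rate is obtained with the explicit function $V=\pi^{-\beta}$.

\begin{theorem}\label{th:rate}
Let $\eta\in[p]$. The kernel $P$ is geometrically ergodic if and only if $\lambda_{1/2}<1$. In this case the following holds for every $\beta\in(0,1)$.
\begin{enumerate}[(a)]
\item We have $\lambda_\beta<1$, and $\lambda_\beta$ is the infimum of the $\lambda$ for which \eqref{eq:V} holds with some $C<\infty$. The corresponding infimum in \eqref{eq:TV} is $\lambda_{1/2}$.
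\item If $\pi>0$, and $\pi$ and $h$ are continuous on each $S_m$, then \eqref{eq:V} extends to every $x\in\R^p$ with the same constants.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:pf-rate}.
\end{proof}

The continuity assumptions in (b) are those of \cite{SFLM}, so the bound at every starting point proved there is recovered. We end with three corollaries, proved in Section~\ref{sec:pf-cor}. The first extends the characterization of \cite{JH00} from super-exponential to exponential tails.

\begin{corollary}\label{cor:exp}
Let $\eta=p$. Assume A\ref{A:bdd}, $\pi>0$, and $\limsup_{\|x\|\to\infty}\pi(x+s\,n(x))/\pi(x)<1$ for some $s>0$. Then $P$ is geometrically ergodic if and only if $\operatorname{ess\,sup}r<1$.
\end{corollary}

In the next two, $\pi=e^{-U_m}$ on $S_m$, where $U_m:E_m\to\R$.

\begin{corollary}\label{cor:ridge}
Let $\eta=p$. Assume that each $U_m$ is a finite sum of functions $x\mapsto\phi(\langle a,x\rangle)$, with $a\in\R^p$ and $\phi:\R\to\R$ convex. Then $P$ is geometrically ergodic.
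\end{corollary}

\begin{corollary}\label{cor:smooth}
Assume that each $U_m$ is $C^2$ on $E_m$, that $\|\nabla^2U_m\|\le c\,(1+\|\nabla U_m\|)$ for some $c$, and that $\liminf_{\|x\|\to\infty}\|\nabla U_m(x)\|>0$. Then $P$ is geometrically ergodic for every $\eta\in[p]$.
\end{corollary}

Hessian bounds of this type are used in \cite{Pow26} to control the acceptance probability of RWM. Corollary~\ref{cor:smooth} requires nothing of the direction of $\nabla U_m$.

\section{Illustrations}\label{sec:ex}
Throughout this section, $G$ is an $N\times p$ design matrix with rows $G_i$, and $Y$ is the vector of observations.

\subsection{Logistic and Poisson regression}
The negative log-likelihood of a logistic, probit or Poisson regression is a sum of convex functions of the $G_ix$. Gaussian, Laplace, flat and conjugate priors within each model preserve the form required by Corollary~\ref{cor:ridge}. For these models, STMALA is thus geometrically ergodic as soon as the posterior is proper.

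In the fixed-dimensional case, this shows that Gaussian RWM is geometrically ergodic for Poisson regression with a conjugate prior. The correction to \cite{JG12} shows that the curvature condition of \cite{JH00} fails for this model, and leaves the question open. For RWM, one could also conclude by combining the cone construction of Section~\ref{sec:pf-cor} with \cite{ALPW24}.

The logistic example of \cite{SFLM} has the prior $\mathcal N(0,c(G_m'G_m)^{-1})$ in model $m$, where $G_m$ keeps the columns in $I_m$ and $G$ has rank $p$. Each $U_m$ is strongly convex with a bounded Hessian. Corollary~\ref{cor:smooth} therefore covers every block size, including the value $\eta=5$ used there.

\subsection{Linear regression}
With Gaussian noise and Student priors on the active coefficients, as in \cite{SFLM}, we have
\[
U_m(x)=\frac\tau2\|Y-Gx\|^2+c_1\sum_{i\in I_m}\log(1+c_2x_i^2)+\mathrm{const}_m,\qquad \tau,c_1,c_2>0 .
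\]
For every $\eta$, the chain is geometrically ergodic \emph{if and only if $G$ has rank $p$}. If the rank is $p$, Corollary~\ref{cor:smooth} applies. Otherwise, take $v\ne0$ with $Gv=0$. In the full model, $U_m(tv)=O(\log t)$ as $t\to\infty$, whereas Theorem~\ref{th:block} and continuity would force linear growth. In particular, the chain simulated in \cite{SFLM} with $N=100$ and $p=200$ is not geometrically ergodic.

\subsection{Two targets with thin ridges}
Let $p=\eta=2$ and $\pi(x)\propto\exp(-x_1^2-x_2^2-x_1^2x_2^2)$, a counterexample for RWM from \cite{JH00}. For Lebesgue measure, A\ref{A:double} fails. Indeed, if $x_1$ is large and $|x_2|\le1/x_1$, every $y$ in the set of A\ref{A:double} has $|y_2|=O(x_1^{-1/2})$.

For $\nu_1=\delta_0+\Leb$, however, A\ref{A:double} holds. By symmetry, assume $x_1\ge x_2\ge0$. Use the set $[x_1-2,x_1-1]\times\{0\}$ if $x_2\le1$, and the set $[x_1-2,x_1-1]\times[x_2-1,x_2]$ otherwise. Both have $\nu$-measure one. So STMALA is geometrically ergodic although its within-model moves are not, a situation outside the scope of \cite{Qin}.

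Convexity alone is not enough in Corollary~\ref{cor:ridge}. In the fixed-dimensional case, take $\pi\propto e^{-U}$ with
\[
U(x)=\sup_{k\ge1}\big(k|x_1|+k^2|x_2|-k^3\big).
\]
At $z=(3k^2,0)$ we have $U(z+v)\ge U(z)+kv_1+k^2|v_2|$. For $x$ close to $z$, the set in A\ref{A:double} lies in $\{U\le U(z)\}$, so its measure is $O(1/k)$. Hence RWM is not geometrically ergodic for this log-concave target.

\section{Conclusions}
The geometric ergodicity of STMALA, of Gaussian RWM and of truncated MALA is decided by a condition on the target alone. When it holds, every $\pi^{-\beta}$ with $\beta\in(0,1)$ is a valid weight function, and the rate is given by the spectrum. Two questions are not addressed here. The rate is identified but not estimated as a function of $p$, and the constants in our proofs are at least exponential in $p$. Also, the drift $h$ must be bounded, so untruncated Langevin proposals with unbounded gradients are not covered.

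\section{Proofs}\label{sec:proofs}
The letter $c$ denotes a positive constant that may change from line to line, and $B(x,R)$ is the closed Euclidean ball. We often use that $\nu_x^J(B(y,R))\le(2R+1)^p$.

\subsection{Proof of Lemma~\ref{lem:bounds}}\label{sec:pf-lemma}
The computation is essentially that of \cite{SFLM}. Let $g_\sigma$ be the $\mathcal N(0,\sigma^2)$ density and let $\mu_i(x)=x_i+\sigma^2h_i(x)/2$. The map $\Psi$ is a bijection from $\{|u|>\gamma\}$ to $\R\setminus\{0\}$. Its inverse $\psi$ satisfies $|\psi(z)-z|\le\gamma$ and $1/2\le\psi'\le1$. We have $q_b(x,y)=\prod_{i\in b}f(\mu_i(x),y_i)$, where
\[
f(\mu,z)=g_\sigma(\psi(z)-\mu)\psi'(z)\quad(z\ne0),\qquad f(\mu,0)=\int_{-\gamma}^\gamma g_\sigma(v-\mu)\,\rmd v .
\]
In the fixed-dimensional case, $f(\mu,z)=g_\sigma(z-\mu)$ for all $z$. In every case, the argument $t$ of $g_\sigma$ in $f(\mu_i(x),y_i)$ differs from $y_i-x_i$ by at most $d=\gamma+\sigma^2\sup\|h\|/2$. Hence
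\[
(y_i-x_i)^2/2-d^2\le t^2\le2(y_i-x_i)^2+2d^2 .
\]
Thus $q_b(x,y)$ and $q_b(y,x)$ are bounded above and below by multiples of Gaussian functions of $x-y$, which gives \eqref{eq:bounds}. \qed

\subsection{Kernels with exponential decay}
Let $\calK$ be the class of kernels $T=\sum_{J\subset[p]}T_J$ of the form
\[
T_J(x,\rmd y)=t_J(x,y)\,\nu_x^J(\rmd y),\qquad 0\le t_J(x,y)\le c\,e^{-\alpha\|x-y\|},
\]
for some $c,\alpha>0$ and Borel functions $t_J$. We fix such a decomposition for each kernel, and set $T_{[J]}=\sum_{I\subset J}T_I$. By \eqref{eq:bounds}, $P\in\calK$ if we set $P(x,\cdot)=0$ for $x\notin\X$.

Comparing coordinates gives the identity
\begin{equation}\label{eq:fubini}
\nu_x^J(\rmd z)\,\nu_z^I(\rmd y)=\nu_x^{I\cup J}(\rmd y)\,\nu_w^{I\cap J}(\rmd z),\qquad w=(y_J,x_{J^c}).
\end{equation}
Moreover, $\int e^{-\alpha\|z-y\|}\nu_w^I(\rmd z)$ is bounded uniformly in $y,w,I$, for each $\alpha>0$. We record four consequences.

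\begin{enumerate}[(K1)]
\item $\calK$ is stable under sums and products. For products, use \eqref{eq:fubini} and the inequality $\|x-z\|+\|z-y\|\ge\|x-y\|/2+\|z-y\|/2$.
\item For $T\in\calK$ there are $A\ge1$ and $\alpha'>0$ such that $T^n(x,B(x,t)^c)\le A^ne^{-\alpha't}$ for all $x,n,t$. This follows from $\sup_x\int e^{\alpha\|x-y\|/2}\,T(x,\rmd y)<\infty$ and Markov's inequality.
\item Define $T^*\in\calK$ by $t_J^*(x,y)=t_J(y,x)$. By \eqref{eq:fubini} with $I\subset J$, the kernel $T^*_{[J]}$ is the adjoint of $T_{[J]}$ with respect to every $\nu_x^J$. In particular, $T^*$ is the $\nu$-adjoint of $T$.
\item Fix $s\in[1,\infty)$ and write $\|f\|_{x,J}=\|f\|_{L^s(\nu_x^J)}$. Then $\|T_If\|_{x,J}\le c\,\|f\|_{x,I\cup J}$, uniformly in $x$. Indeed, Jensen's inequality gives $|T_If|^s\le c\,T_I(|f|^s)$; integrate against $\nu_x^J$ and apply \eqref{eq:fubini}.
\end{enumerate}
By Fubini's theorem, a $\nu$-null set is $\nu_x^J$-null for all $J$ and $\nu$-almost all $x$. It is therefore not charged by $T(x,\cdot)$, for $\nu$-almost all $x$.

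The next lemma turns $L^s$ bounds into pointwise bounds at a polynomial cost. The idea is that, along a trajectory, the set of coordinates already updated can grow at most $p$ times.

\begin{lemma}\label{lem:transfer}
Let $T\in\calK$, $s\in[1,\infty)$, $M\ge1$ and $\rho\in(0,1]$. There is a constant $C$ with the following property. Let $x\in\R^p$, $J_0\subset[p]$ and $L>0$, and let $f$ be a bounded Borel function. Assume that, for all $n\ge0$,
\begin{enumerate}[(a)]
\item $\|f\|_{x,J}\le L$ for all $J$, and $\|T^nf\|_{L^s(\nu)}\le M\rho^nL$;
\item the operator $T_{[J]}^n$ has norm at most $M\rho^n$ on $L^s(\nu_x^J)$ whenever $J_0\subset J\ne[p]$.
\end{enumerate}
Then $\|T^nf\|_{x,J_0}\le C(n+1)^p\rho^nL$ for all $n\ge0$.
\end{lemma}
\begin{proof}
We show by downward induction on $J\supset J_0$ that
\[
\|T^nf\|_{x,J}\le C_J(n+1)^{p-|J|}\rho^nL .
\]
For $J=[p]$, this is (a). For $J\ne[p]$, decompose according to the first factor that is not $T_{[J]}$:
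\[
T^n=T_{[J]}^n+\sum_{j=0}^{n-1}\ \sum_{I\not\subset J}T_{[J]}^j\,T_I\,T^{n-1-j}.
\]
By (a), (b) and (K4),
\[
\|T^nf\|_{x,J}\le M\rho^nL+cM\sum_{j=0}^{n-1}\ \sum_{I\not\subset J}\rho^j\,\|T^{n-1-j}f\|_{x,I\cup J}.
\]
Each $I\cup J$ is strictly larger than $J$. By induction, each term of the double sum is at most $c(n+1)^{p-|J|-1}\rho^{n-1}L$. There are at most $2^pn$ terms, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rate}}\label{sec:pf-rate}
For $\beta\in(0,1)$, define the following kernels on $\X$, extended by zero outside $\X$:
\[
T^{(\beta)}(x,\rmd y)=\pi^\beta(x)P(x,\rmd y)\pi^{-\beta}(y),\qquad
H^{(\beta)}(x,\rmd y)=\pi^\beta(x)\pi^{1-\beta}(y)\nu(\rmd y).
\]
Since $1\wedge t\le t^\beta$, \eqref{eq:bounds} shows that $T^{(\beta)}\in\calK$. By reversibility, the $\nu$-adjoints of $T^{(\beta)}$ and $H^{(\beta)}$ are $T^{(1-\beta)}$ and $H^{(1-\beta)}$. We drop the superscript when $\beta$ is fixed.

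The map $f\mapsto\pi^\beta f$ is an isometry from $L^{1/\beta}(\pi)$ onto $L^{1/\beta}(\X,\nu)$. Hence, for $n\ge1$,
\begin{equation}\label{eq:iso}
\|T^n-H\|_{L^{1/\beta}(\nu)}=\|P^n-\Pi\|_{L^{1/\beta}(\pi)} .
\end{equation}
Also, \eqref{eq:V} says exactly that $\|T^n(x,\cdot)-H(x,\cdot)\|_{\rm TV}\le C\lambda^n$ for a.e.\ $x$.

\begin{proposition}\label{prop:transfer}
Let $\beta\in(0,1)$, and let $s\in[1,\infty)$ have conjugate exponent $s'$. Assume that $\pi^\beta\in L^s(\nu)$ and $\pi^{1-\beta}\in L^{s'}(\nu)$. Assume also that $\|T^n-H\|_{L^s(\nu)}\le M\rho^n$ for all $n\ge0$, where $M\ge1$ and $\rho\in(0,1)$. Then \eqref{eq:V} holds for every $\lambda\in(\rho,1)$, with some $C<\infty$.
\end{proposition}
\begin{proof}
\emph{Step 1: bounds on the fibers.} Fix $J\ne[p]$ and $n\ge0$. Let $g\ge0$ be a bounded function of $x_J$, with norm at most one in $L^s(\nu_1^{\otimes J})$. The quantity $\varphi(w)=\|T_{[J]}^ng\|_{x,J}$ depends only on $w=x_{J^c}$.

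Let $E\subset(\R\setminus\{0\})^{J^c}$ have finite Lebesgue measure, and set $\tilde E=\{x:x_{J^c}\in E\}$. The kernel $T_{[J]}$ does not change $x_{J^c}$, and $0\le T_{[J]}\le T$. Hence
\[
\Big(\int_E\varphi^s\,\rmd w\Big)^{1/s}\le\big\|\one_{\tilde E}\,T^n(g\one_{\tilde E})\big\|_{L^s(\nu)}
\le\Big(M\rho^n+\|\pi^\beta\one_{\tilde E}\|_{L^s(\nu)}\|\pi^{1-\beta}\|_{L^{s'}(\nu)}\Big)\Leb(E)^{1/s}.
\]
The norm $\|\pi^\beta\one_{\tilde E}\|_{L^s(\nu)}$ tends to zero with $\Leb(E)$. Applying the inequality to small subsets of $\{\varphi>M\rho^n+\varepsilon\}$, we get $\varphi\le M\rho^n$ Lebesgue almost everywhere.

By (K4), $T_{[J]}^n$ is bounded on each $L^s(\nu_x^J)$, and it preserves positivity. Its norm can therefore be computed on a fixed countable family of functions $g$. It follows that, for $\nu$-almost every $x$, hypothesis (b) of Lemma~\ref{lem:transfer} holds with $J_0=\{i:x_i=0\}$.

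Fix such an $x$. We have $\nu_x^{J_0}(\{x\})=1$, so $|g(x)|\le\|g\|_{x,J_0}$ for every function $g$. In the fixed-dimensional case this requires $J_0=\emptyset$, which is true for almost every $x$.

\emph{Step 2: increments.} Take $A$ and $\alpha'$ from (K2), and choose $R\ge1$ with $Ae^{-\alpha'R}\le\rho$. Let $n\ge0$ and $|f|\le1$. Write $f=f_1+f_2$, with $f_1=f\one_{B(x,R(n+1))}$. By (K2),
\[
|T^n(I-T)f_2(x)|\le2\rho^{n+1}.
\]
Next, $\|f_1\|_{x,J}\le c(n+1)^p$ for all $J$. By (K4), the same bound holds for $(I-T)f_1$. Since $T^j(I-T)=(T^j-H)-(T^{j+1}-H)$, we also have
\[
\|T^j(I-T)f_1\|_{L^s(\nu)}\le c\,M\rho^j(n+1)^p\qquad(j\ge0).
\]
Lemma~\ref{lem:transfer} thus applies to $(I-T)f_1$ with $L=c(n+1)^p$. Adding the two contributions gives
\[
\|T^n(x,\cdot)-T^{n+1}(x,\cdot)\|_{\rm TV}\le c\,(n+1)^{2p}\rho^n ,
\]
where $c$ does not depend on $x$ or $n$.

\emph{Step 3: the limit.} By summation, there is a finite measure $\mu_x$ such that $\|T^n(x,\cdot)-\mu_x\|_{\rm TV}\le C\lambda^n$. For each bounded box $Q$ with rational vertices, $T^n\one_Q\to H\one_Q$ in $L^s(\nu)$. Hence, for almost every $x$, we have $\mu_x(Q)=H(x,Q)$ for all these boxes. This gives $\mu_x=H(x,\cdot)$.
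\end{proof}

We now prove the theorem, together with the equivalence of (i) and (iii).

\paragraph{\eqref{eq:TV} implies $\lambda_{1/2}\le\lambda$.}
We recall the standard argument. We may take $M(x)=\sup_n\lambda^{-n}\|P^n(x,\cdot)-\pi\|_{\rm TV}$, which is measurable. Let $f$ be bounded and centered, and vanish outside some set $\{M\le k\}$. Then $\langle f,P^{2n}f\rangle_\pi\le k\|f\|_\infty^2\lambda^{2n}$, so the spectral measure of $f$ is carried by $[-\lambda,\lambda]$. Such functions are dense among the centered functions of $L^2(\pi)$.

\paragraph{$\lambda_{1/2}<1$ implies \eqref{eq:V} for every $\lambda\in(\lambda_\beta,1)$.}
The operator $P^n-\Pi$ has norm at most $2$ on $L^1(\pi)$ and on $L^\infty(\pi)$. The Riesz-Thorin theorem therefore gives $\lambda_\beta<1$. Apply Proposition~\ref{prop:transfer} with $s=1/\beta$ and $\rho\in(\lambda_\beta,\lambda)$, using \eqref{eq:iso}.

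\paragraph{\eqref{eq:V} with $\lambda<1$ implies \eqref{eq:TV} and $\lambda\ge\lambda_\beta$.}
Taking $n=0$ in \eqref{eq:V} gives $\pi(V)\le(1+C)V(x)$ a.e. Therefore
\begin{equation}\label{eq:integr}
\pi^{1-\beta}\in L^1(\nu),\qquad\pi^\beta\in L^\infty(\nu).
\end{equation}
In particular $V$ is essentially bounded below, and \eqref{eq:TV} holds with the same $\lambda$.

Next, \eqref{eq:V} gives $\|T^n-H\|_{L^\infty(\nu)}\le c\lambda^n$. By duality, $\|(T^*)^n-H^*\|_{L^1(\nu)}\le c\lambda^n$. In view of \eqref{eq:integr}, Proposition~\ref{prop:transfer} applies with $1-\beta$ in place of $\beta$ and with $s=1$. It yields $\|(T^*)^n-H^*\|_{L^\infty(\nu)}\le c\tilde\lambda^n$ for any $\tilde\lambda\in(\lambda,1)$. By duality again, $\|T^n-H\|_{L^1(\nu)}\le c\tilde\lambda^n$. Interpolation between $L^1$ and $L^\infty$, together with \eqref{eq:iso}, gives $\lambda_\beta\le\tilde\lambda$. These three implications prove the first assertion of the theorem and (a).

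\paragraph{Proof of (b).}
Give the disjoint union of the $S_m$ the sum topology. For fixed $y_b$, the point $(y_b,x_{b^c})$ stays in one model as $x$ ranges over $S_m$. By the formula for $q_b$, \eqref{eq:bounds} and dominated convergence, $P$ preserves bounded continuous functions.

Let $f$ be continuous with compact support, with $|f|\le V$. Both sides of the inequality $|P^nf(x)-\pi(f)|\le CV(x)\lambda^n$ are continuous in $x$. The inequality holds a.e., and $\pi$ charges every nonempty open set, so it holds everywhere. Since $V$ is positive and continuous, the supremum of the left side over such $f$ is the $V$-norm. \qed

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:block}}
For $\theta>1$, we say that $\mathrm D(\theta)$ holds if there are $N\ge1$ and $\delta,K>0$ such that $\bar P=N^{-1}\sum_{k=1}^NP^k$ satisfies
\[
\bar P\big(x,\{y:\pi(y)\ge\theta\pi(x)\}\big)\ge\delta\qquad\text{for a.e. $x$ with $\|x\|\ge K$.}
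\]

\begin{lemma}\label{lem:equiv}
A\ref{A:path} is equivalent to $\mathrm D(2)$. If $\eta=p$, it is also equivalent to A\ref{A:double}.
\end{lemma}
\begin{proof}
By \eqref{eq:bounds}, $\kappa_b\ge c_K/K$ on $K$-admissible moves. Hence A\ref{A:path} implies $\mathrm D(2)$.

Conversely, assume $\mathrm D(2)$. By \eqref{eq:bounds}, the probability of accepting a move that is not $K$-admissible is at most some $\varepsilon_K$, uniformly in the current state, and $\varepsilon_K\to0$ as $K\to\infty$. Choose $K$ with $N\varepsilon_K\le\delta/2$. For a.e.\ large $x$, there is then $k\le N$ such that the following event has probability at least $\delta/2$: all the moves accepted during the first $k$ steps are $K$-admissible, and the density at time $k$ is at least $2\pi(x)$.

At each step, record either a rejection or the block accepted. There are at most $(1+|\calB|)^N$ possible records, and we keep one that carries the largest part of this event. Since $r\le1$ and $\kappa_b\le c_0$, its sequence of accepted blocks gives a set of paths of measure at least $\delta/\{2c_0^N(1+|\calB|)^N\}$. Increasing $K$ yields A\ref{A:path}.

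Let $\eta=p$. Then A\ref{A:double} is A\ref{A:path} with $k=1$. Conversely, the measure of the paths in A\ref{A:path} is at most
\[
(2K^2+1)^{pK}\,\nu\big\{y\in B(x^0,K^2):\pi(y)\ge2\pi(x^0)\big\},
\]
which gives A\ref{A:double} with a larger constant.
\end{proof}

\begin{proposition}\label{prop:nec}
If \eqref{eq:V} holds with $\beta=1/2$ and $\lambda<1$, then $\pi(x)\le c\,e^{-\alpha\|x\|}$ a.e.\ for some $c,\alpha>0$, and $\mathrm D(2)$ holds.
\end{proposition}
\begin{proof}
Let $T=T^{(1/2)}$, and let $Q$ be a bounded set with $\pi(Q)>0$. Applying \eqref{eq:V} to $V\one_Q$ and using (K2), we get for a.e.\ $x$ and all $n$
\[
0<\pi(V\one_Q)\le V(x)\big(T^n(x,Q)+C\lambda^n\big)\le c\,V(x)\big(A^ne^{-\alpha'\|x\|}+\lambda^n\big).
\]
The choice $n=\lfloor\varepsilon\|x\|\rfloor$, with $\varepsilon$ small, gives the exponential bound.

Choose $N$ with $C\lambda^N\le1/4$. By the exponential bound, $\pi(V)\le V(x)/4$ for a.e.\ large $x$. For such $x$, \eqref{eq:V} gives $P^NV(x)\le V(x)/2$. By Markov's inequality,
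\[
P^N\big(x,\{\pi<2\pi(x)\}\big)=P^N\big(x,\{V>V(x)/\sqrt2\}\big)\le1/\sqrt2<1 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gap}
Assume A\ref{A:bdd}, and $\mathrm D(\theta)$ for some $\theta>1$. Assume also that $\eta=p$, or that $\pi$ is bounded away from zero on bounded sets. Then $\lambda_{1/2}<1$.
\end{proposition}
\begin{proof}
Let $Q=[-K,K]^p$, with $K$ at least as large as in $\mathrm D(\theta)$ and such that $\pi(Q)>0$.

\emph{Step 1: an uphill kernel.} By (K2), there is $R\ge1$ such that $\bar P(x,B(x,R)^c)\le\delta/2$ for all $x$. Define
\[
\Gamma_x=\{y\in B(x,R):\pi(y)\ge\theta\pi(x)\},\qquad\Omega=\{x\in\X\setminus Q:\bar P(x,\Gamma_x)\ge\delta/2\}.
\]
The set $\Omega$ differs from $Q^c$ by a $\pi$-null set. Put
\[
F(x,\rmd y)=\frac{\one_{\Gamma_x}(y)\bar P(x,\rmd y)}{\bar P(x,\Gamma_x)}\quad(x\in\Omega),\qquad F(x,\cdot)=0\quad(x\notin\Omega).
\]
Then $F\one=\one_\Omega$ and $F\le(2/\delta)\bar P$. By (K1), $F\in\calK$.

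\emph{Step 2: the uphill flow does not concentrate.} For every $J$, every $y$ and every $g\ge0$, (K3) gives
\[
\nu_y^J(F^*_{[J]}g)=\nu_y^J(g\,F_{[J]}\one)\le\nu_y^J(g).
\]
Thus $F^*_{[J]}$ is a contraction of $L^1(\nu_y^J)$, including for $J=[p]$. The measure $(F^*)^n(y,\cdot)$ is carried by $B(y,nR)$. Apply Lemma~\ref{lem:transfer} to $F^*$ at the point $y$, with $s=M=\rho=1$, $J_0=\emptyset$, $f=\one_{B(y,nR)}$ and $L=(2nR+1)^p$. We obtain
\[
\sup_y\,(F^*)^n\one(y)\le c\,(n+1)^{2p}.
\]
The measure $F^n(x,\cdot)$ is carried by $\{\pi\ge\theta^n\pi(x)\}$. Hence, for $g\in L^2(\pi)$, Jensen's inequality gives
\begin{align*}
\|F^ng\|_{L^2(\pi)}^2&\le\int\pi\,F^n(g^2)\,\rmd\nu\le\theta^{-n}\int F^n(\pi g^2)\,\rmd\nu\\
&=\theta^{-n}\int\pi g^2\,(F^*)^n\one\,\rmd\nu\le c\,(n+1)^{2p}\theta^{-n}\|g\|_{L^2(\pi)}^2 .
\end{align*}
The series $\sum_nF^n$ converges in norm, so $I-F$ has a bounded inverse on $L^2(\pi)$.

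\emph{Step 3: a Poincar\'e inequality outside $Q$.} Define
\[
\calE_k^\pm(g)=\langle g,(I\pm P^k)g\rangle_\pi=\frac12\iint\big(g(x)\pm g(y)\big)^2\pi(\rmd x)P^k(x,\rmd y).
\]
Since $1-t^k\le k(1-t)$ on $[-1,1]$, the spectral theorem gives $\calE_k^-\le k\,\calE_1^-$ for all $k$, and $\calE_k^+\le k\,\calE_1^+$ for odd $k$. For $x\in\Omega$,
\[
(g-Fg)^2(x)\le\frac2\delta\int\big(g(x)-g(y)\big)^2\bar P(x,\rmd y),
\]
while $g-Fg=g$ outside $\Omega$. By Step 2,
\begin{equation}\label{eq:outside}
\|g\|_{L^2(\pi)}^2\le c\,\|(I-F)g\|_{L^2(\pi)}^2\le c\,\big\{\pi(g^2\one_Q)+\calE_1^-(g)\big\}.
\end{equation}

\emph{Step 4: minorization on $Q$.} There are an odd integer $\ell$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:small}
P^\ell(x,\rmd y)\ge\varepsilon\,\one_Q(y)\,\pi(\rmd y)\qquad\text{for a.e. }x\in Q.
\end{equation}
To see this, let $\bar\pi$ be the essential supremum of $\pi$ on $Q$. If $\eta=p$, then \eqref{eq:bounds} gives $\kappa_{[p]}(x,y)\ge c\,\pi(y)/\bar\pi$ for a.e.\ $x,y\in Q$, and we take $\ell=1$.

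Otherwise, $\pi$ is bounded below on $Q$. Then \eqref{eq:bounds} gives $\kappa_b(x,y)\ge c$ for $x,y\in Q$ agreeing outside $b$, provided $\pi(x)\le\bar\pi$. From a.e.\ starting point, the chain never visits the null set $Q\cap\{\pi>\bar\pi\}$. Take $\ell=2p+1$ blocks whose union is $[p]$, and restrict to paths that stay in the cube $Q$. By \eqref{eq:fubini}, we get $P^\ell(x,\rmd y)\ge c\,\one_Q(y)\nu(\rmd y)$, which implies \eqref{eq:small}.

\emph{Step 5: conclusion.} Let $f\in L^2(\pi)$ and $f_Q=\pi(f\one_Q)/\pi(Q)$. By \eqref{eq:small},
\[
\varepsilon\,\pi(Q)\,\pi\big((f-f_Q)^2\one_Q\big)\le\calE_\ell^-(f)\le\ell\,\calE_1^-(f),\qquad
\varepsilon\,\pi(Q)\,\pi(f^2\one_Q)\le\calE_\ell^+(f)\le\ell\,\calE_1^+(f).
\]
Taking $g=f-f_Q$ in \eqref{eq:outside} gives $\operatorname{Var}_\pi(f)\le c\,\calE_1^-(f)$. Taking $g=|f|$, and using $\calE_1^-(|f|)\le\calE_1^+(f)$, gives $\pi(f^2)\le c\,\calE_1^+(f)$. The spectrum of $P$ on centered functions therefore lies in $[-1+1/c,\,1-1/c]$.
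\end{proof}

\subsection{Proof of the corollaries}\label{sec:pf-cor}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Assume that $P$ is geometrically ergodic. Then A\ref{A:double} and \eqref{eq:bounds} bound $1-r$ from below outside a cube. The bound on $\kappa_{[p]}$ in Step 4 above does so inside the cube.

Conversely, assume $\operatorname{ess\,sup}r<1$. As in the proof of Lemma~\ref{lem:equiv}, there is $K$ such that, for a.e.\ $x$, the set $W_x$ of points reached from $x$ by a $K$-admissible move has $\nu(W_x)\ge1/K$. Choose $\theta>1$ such that $\pi(y-s\,n(y))\ge\theta\pi(y)$ for all large $y$, and an integer $k$ with $\theta^k\ge2K$.

On $\{\|y\|\ge2ks\}$, the map $\Phi(y)=y-ks\,n(y)$ is injective and sends each $S_m$ into itself. Its Jacobian on $S_m$ is $(1-ks/\|y\|)^{\dim E_m-1}\ge2^{-p}$. For a.e.\ large $x$, the set $\Phi(W_x)$ thus has measure at least $2^{-p}/K$. It lies in $B(x,K+ks)$, and $\pi\ge2\pi(x)$ on it. This is A\ref{A:double}.
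\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ridge}]
Condition A\ref{A:bdd} holds by continuity. Fix $m\ne0$ and write $U=U_m=\sum_j\phi_j(\langle a_j,\cdot\rangle)$. We may assume that the $a_j$ are nonzero vectors of $E_m$. Since $U$ is convex and $e^{-U}$ is integrable, $U(x)\ge\alpha\|x\|-c$ on $E_m$ for some $\alpha>0$. Fix $s>0$. For large $x\in S_m$, convexity shows that $x'=x-s\,n(x)$ satisfies
\[
U(x')\le U(x)-s\,\frac{U(x)-U(0)}{\|x\|}\le U(x)-\frac{s\alpha}2 .
\]
The hyperplanes $a_j^\perp$ cut $E_m$ into finitely many open cones. Let $\Gamma$ be one whose closure contains $-x'$. For $v\in\Gamma$, we have $\langle a_j,v\rangle\langle a_j,x'\rangle\le0$ for all $j$. A convex function satisfies $\phi(t+t')-\phi(t)\le\phi(t')-\phi(0)$ whenever $tt'\le0$. Hence, for $v\in\Gamma$ with $\|v\|\le1$,
\[
U(x'+v)-U(x')\le U(v)-U(0)\le c_1,
\]
where $c_1$ does not depend on $s$ or $x$.

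Choose $s$ with $s\alpha/2\ge c_1+\log2$. Then $\pi\ge2\pi(x)$ on $S_m\cap\big(x'+\Gamma\cap B(0,1)\big)$. There are finitely many cones and models, so the measure of this set is bounded below. This is A\ref{A:double}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
By continuity, $\pi$ is bounded above and away from zero on bounded sets. Fix $m\ne0$ and write $U=U_m$. Outside a bounded set, $\|\nabla U\|\ge\alpha>0$ and $\|\nabla^2U\|\le c\|\nabla U\|$. For large $x\in S_m$ and $v\in E_m$ with $\|v\|\le1$, Gr\"onwall's lemma gives
\[
\|\nabla U(x+v)-\nabla U(x)\|\le(e^{c\|v\|}-1)\|\nabla U(x)\| .
\]
There is thus $\varepsilon>0$, independent of $x$, such that
\[
U(x+v)-U(x)\le\langle\nabla U(x),v\rangle+\frac{\varepsilon\|\nabla U(x)\|}{4\sqrt p}\qquad\text{for }\|v\|\le2\varepsilon .
\]
Choose $i\in I_m$ with $|\partial_iU(x)|\ge\|\nabla U(x)\|/\sqrt p$, and a block $b$ containing $i$. Let $v=-\varepsilon\operatorname{sign}(\partial_iU(x))e_i+w$, where $w$ is supported by $b\cap I_m$ and $\|w\|\le\varepsilon/(4\sqrt p)$. Then
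\[
U(x+v)-U(x)\le-\frac{\varepsilon\alpha}{2\sqrt p}.
\]
The points $x+v\in S_m$ obtained in this way have $\nu_x^b$-measure bounded below. By \eqref{eq:bounds}, $\mathrm D(\theta)$ holds with $N=1$ and some $\theta>1$. Proposition~\ref{prop:gap} and Theorem~\ref{th:rate} complete the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALPW24} C. Andrieu, A. Lee, S. Power and A. Q. Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. \emph{Ann. Appl. Probab.} 34, 2024.
\bibitem{Atc06} Y. F. Atchad\'e. An adaptive version for the Metropolis adjusted Langevin algorithm with a truncated drift. \emph{Methodol. Comput. Appl. Probab.} 8:235--254, 2006.
\bibitem{BBCG08} D. Bakry, F. Barthe, P. Cattiaux and A. Guillin. A simple proof of the Poincar\'e inequality for a large class of probability measures. \emph{Electron. Commun. Probab.} 13:60--66, 2008.
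\bibitem{DS91} P. Diaconis and D. Stroock. Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.} 1:36--61, 1991.
\bibitem{FMRR03} G. Fort, E. Moulines, G. O. Roberts and J. S. Rosenthal. On the geometric ergodicity of hybrid samplers. \emph{J. Appl. Probab.} 40:123--146, 2003.
\bibitem{HL15} L. Herv\'e and J. Ledoux. Additional material on bounds of $\ell^2$-spectral gap for discrete Markov chains with band transition matrices. arXiv:1503.02206, 2015.
\bibitem{Jaf90} S. Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7:461--476, 1990.
\bibitem{JH00} S. F. Jarner and E. Hansen. Geometric ergodicity of Metropolis algorithms. \emph{Stochastic Process. Appl.} 85:341--361, 2000.
\bibitem{JT03} S. F. Jarner and R. L. Tweedie. Necessary conditions for geometric and polynomial ergodicity of random-walk-type Markov chains. \emph{Bernoulli} 9:559--578, 2003.
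\bibitem{JG12} L. T. Johnson and C. J. Geyer. Variable transformation to obtain geometric ergodicity in the random-walk Metropolis algorithm. \emph{Ann. Statist.} 40:3050--3076, 2012. Correction included in arXiv:1302.6741.
\bibitem{LT26} S. Liu and X. T. Tong. Spectral gap of Metropolis algorithms for non-smooth distributions under isoperimetry. arXiv:2601.21763, 2026.
\bibitem{LZL26} Y. Liu, P. Zhou and S. Livingstone. A note on diffusive/random-walk behaviour in Metropolis--Hastings algorithms. arXiv:2603.07310, 2026.
\bibitem{MT96} K. L. Mengersen and R. L. Tweedie. Rates of convergence of the Hastings and Metropolis algorithms. \emph{Ann. Statist.} 24:101--121, 1996.
\bibitem{Pow26} S. Power. Robustness of random-walk Metropolis for steep potentials. arXiv:2608.20279, 2026.
\bibitem{Qin} Q. Qin. Geometric ergodicity of trans-dimensional Markov chain Monte Carlo algorithms. arXiv:2308.00139, 2023.
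\bibitem{RR97} G. O. Roberts and J. S. Rosenthal. Geometric ergodicity and hybrid Markov chains. \emph{Electron. Commun. Probab.} 2:13--25, 1997.
\bibitem{RR98} G. O. Roberts and J. S. Rosenthal. Two convergence properties of hybrid samplers. \emph{Ann. Appl. Probab.} 8:397--407, 1998.
\bibitem{RT96} G. O. Roberts and R. L. Tweedie. Geometric convergence and central limit theorems for multidimensional Hastings and Metropolis algorithms. \emph{Biometrika} 83:95--110, 1996.
\bibitem{RT01} G. O. Roberts and R. L. Tweedie. Geometric $L^2$ and $L^1$ convergence are equivalent for reversible Markov chains. \emph{J. Appl. Probab.} 38A:37--41, 2001.
\bibitem{SFLM} A. Schreck, G. Fort, S. Le Corff and E. Moulines. A Shrinkage-Thresholding Metropolis adjusted Langevin algorithm for Bayesian variable selection. \emph{IEEE J. Sel. Top. Signal Process.} 10:366--375, 2016. arXiv:1312.5658.
\bibitem{Stu93} K.-T. Sturm. On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds. \emph{J. Funct. Anal.} 118:442--453, 1993.
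\end{thebibliography}

\end{document}
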